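# The Modified Nonlinear Schrödinger Equation: Breathers and Their Rigidity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the standard model of subpicosecond pulses, with small higher-order terms, has a breather near a given two-soliton bound state of the nonlinear Schrödinger equation if and only if it reduces to the integrable modified equation. The same rigidity holds at any strength of the nonlinearity dispersion outside a discrete set. We also show that every small nonzero polynomial correction to the Kerr law, starting at the quintic order, destroys the breather.

## 1. Introduction

A picosecond pulse in a monomode fiber obeys the nonlinear Schrödinger equation (NSE)

$$iu_t+\tfrac12u_{xx}+|u|^2u=0. \tag{1}$$

Two of its solitons with equal velocities form a periodically pulsating bound state, the breather [2]. Shorter pulses require the model [3]

$$iu_t+\tfrac12u_{xx}+|u|^2u+i\alpha(|u|^2u)_x+i\delta u_{xxx}=\tau(|u|^2)_xu. \tag{2}$$

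The real coefficients $\alpha,\delta,\tau$ measure nonlinearity dispersion, third-order dispersion and Raman scattering. For $\delta=\tau=0$ this is the modified NSE (MNSE), which belongs to the Kaup–Newell class [4].

The pulse $2\,\mathrm{sech}\,x$ splits under MNSE, and this was once taken to mean that MNSE has no breathers. Doktorov [1] refuted that inference with an explicit breather. General multisoliton formulas [5] and asymptotic stability of multisolitons [6] are now available. All of this concerns the integrable equation. Splitting of one initial pulse does not exclude a suitably deformed breather, so it remains to ask which of the equations (2) have one.

We also consider the wider family

$$iu_t+\tfrac12u_{xx}+\rho u+i\alpha(\rho u)_x+i\beta\rho_xu+i\delta u_{xxx}+f(\rho)u=\tau\rho_xu, \tag{3}$$

with real coefficients, where $\rho=|u|^2$ and $f(\rho)=\sum_{m=2}^d\gamma_m\rho^m$. Painlevé tests [7, 8] and formal normal forms [9, 10] single out integrable members of this family, but they do not decide whether a particular solution exists. Breather splitting under a quintic term has been simulated [11]. Virial identities exclude breathers under conditions on the energy and the power of the nonlinearity [12]. For the sine-Gordon breather there are the nonpersistence theorems of Denzler [13] and of Birnir, McKean and Weinstein [14]. We know of no such theorem for the NSE or MNSE breather.

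Here we prove the converse of the result of [1]: near the known breathers, MNSE is the only equation (2) that has any. The statement covers every pair of distinct soliton widths and every separation, and it assumes no regular dependence of the breather on the coefficients. From [13, 14] we borrow the idea of testing infinitely many resonance conditions by means of complex singularities. The main new step is the evaluation of these conditions through a rational solution of the complexified NSE.

## 2. MNSE breather

Fix $p_1>p_2>0$ and real $x_1,x_2$. Put

$$z_j=p_j(x-x_j),\qquad \Omega=\tfrac12(p_1^2-p_2^2),\qquad T_0=2\pi/\Omega,\qquad \theta_0=\tfrac12p_2^2T_0.$$

Let $P=\mathrm{diag}(p_1,p_2)$, $\Lambda=I-i\alpha P$, $\mathbf 1=(1,1)^T$, and

$$E_j=\frac{2p_j(p_1+p_2)}{p_1-p_2}\,\frac{e^{z_j+ip_j^2t/2}}{(1+\alpha^2p_j^2)^{1/4}},\qquad A_{jl}=\frac{E_j\bar E_l}{p_j+p_l},\qquad C_{jl}=\frac1{p_j+p_l}.$$

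The two-soliton case of the determinant formula [5] gives the MNSE solution

$$U_\alpha=\frac{G_\alpha F_\alpha}{\bar F_\alpha^{\,2}},\qquad F_\alpha=\det(I+A\Lambda C),\qquad G_\alpha=\mathbf 1^\dagger\,\mathrm{adj}(I+A\Lambda C)\,E. \tag{4}$$

It satisfies $U_\alpha(x,t+T_0)=e^{i\theta_0}U_\alpha(x,t)$. Up to symmetries, the breather of [1] is the case $x_1=x_2$.

We check that $F_\alpha$ never vanishes. The matrices $A$ and $C$ are positive definite, which settles $\alpha=0$. They obey $PA+AP=EE^\dagger$ and $PC+CP=\mathbf 1\mathbf 1^\dagger$. Let $\alpha\ne0$, $A\Lambda Cv=-v$ and $b=\Lambda Cv$. The number

$$v^\dagger Cv+i\alpha v^\dagger CPv=b^\dagger v=-b^\dagger Ab$$

is real. Hence $|\mathbf 1^\dagger v|^2=2\,\mathrm{Re}\,v^\dagger CPv=0$, and $PCv=-CPv$. Then $v^\dagger CP^2v$ is real, so $|E^\dagger b|^2=-2\,\mathrm{Re}\,b^\dagger Pv=0$. It follows that $A\Lambda CPv=-APb=PAb=-Pv$. The kernel of $I+A\Lambda C$ is thus $P$-invariant and orthogonal to $\mathbf 1$, so it is trivial.

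The ratio $F_\alpha/F_0$ is periodic in $t$ and has nonzero limits as $x\to\pm\infty$. It is therefore bounded away from zero. Consequently $U_\alpha$ is a real-analytic function of $\alpha$ with values in $W^{5,1}(\mathbb R)$, uniformly in $t$. Here $W^{s,1}$ consists of the functions whose derivatives up to order $s$ are integrable.

At $\alpha=0$ we cancel a common factor and obtain the NSE breather $U=U_0=G/F$:

$$\begin{aligned}G&=(p_1^2-p_2^2)\big(p_1e^{ip_1^2t/2}\cosh z_2+p_2e^{ip_2^2t/2}\cosh z_1\big),\\ F&=a(x)+2p_1p_2\cos\Omega t,\\ a&=\tfrac12(p_1-p_2)^2\cosh(z_1+z_2)+\tfrac12(p_1+p_2)^2\cosh(z_1-z_2).\end{aligned}$$

The function $a$ is strictly convex and exceeds $2p_1p_2$. Since $iG_t-\frac12G_{xx}=-\frac12(p_1^2+p_2^2)G$, the bilinear form of NSE reads

$$G\bar G=FF_{xx}-F_x^2,\qquad GH=G_xF_x-G_{xx}F, \tag{5}$$

where $H=\frac12F_{xx}-iF_t-\frac12(p_1^2+p_2^2)F$.

By a *breather* we mean a solution $u\in C([0,T];W^{5,1})$ such that

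$$u(x,T)=e^{i\theta}u(x-\xi,0) \tag{6}$$

for some real $\theta,\xi$. It is *$\varepsilon$-close* to $U_{\alpha_0}$ if

$$\sup_{0\le t\le T}\|u-U_{\alpha_0}\|_{W^{5,1}}+|T-T_0|+|\theta-\theta_0|+|\xi|<\varepsilon.$$

All constants below may depend on $p_j$ and $x_j$.

**Theorem 1.** *There is a set $\mathcal D\subset\mathbb R\setminus\{0\}$ without finite accumulation points that has the following property. For each $\alpha_0\notin\mathcal D$ there are $\varepsilon,\varepsilon'>0$ such that, when $|\alpha-\alpha_0|+|\delta|+|\tau|<\varepsilon'$, Eq. (2) has a breather $\varepsilon$-close to $U_{\alpha_0}$ if and only if $\delta=\tau=0$.*

**Theorem 2.** *Put $\Gamma=\frac12(\beta+6\delta)(\alpha+\beta-3\delta)$, and fix $d\ge2$ and $\eta>0$. There is $\varepsilon>0$ such that, if $\alpha,\beta,\delta,\tau,\gamma_m$ are smaller than $\varepsilon$ in modulus and Eq. (3) has a breather $\varepsilon$-close to $U$, then*

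$$|\tau|+|\gamma_2-\Gamma|+\sum_{m=3}^d|\gamma_m|\le\eta\,|\delta|\,(|\alpha|+|\beta|+|\delta|). \tag{7}$$

For $\delta=0$, inequality (7) forces $\tau=0$ and $f=\frac12\beta(\alpha+\beta)\rho^2$. This is the integrability condition of [8]. It is also sufficient for a breather, because Eq. (3) is then gauge equivalent to MNSE by (13) below. For $\alpha=\beta=\delta=0$ we get $f=0$, so the cubic–quintic NSE, in particular, has no breather near $U$. Up to normalization, $\Gamma$ is the formal obstacle to asymptotic integrability of Kodama and Mikhailov [10].

The proofs have three steps:

a) deriving resonance conditions that every breather obeys;

b) showing that the resonance integrals of the relevant perturbations are linearly independent;

c) identifying the leading perturbation in each range of the coefficients.

## 3. Resonance conditions

We write $\partial^{-1}=\int_{-\infty}^x$ and $J=\mathrm{Im}(\bar ww_x)$. The quantities $\rho$ and $J$ always refer to the function at hand. Our reference equation is $w_t=K[w]$, a combination of two Kaup–Newell flows:

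$$\begin{aligned}K[w]&=K^M-\delta\big[w_{xxx}+6(1+i\kappa\partial)(\rho w_x+i\kappa\rho^2w)\big],\\ K^M&=\tfrac i2w_{xx}+i\rho w-\kappa(\rho w)_x.\end{aligned} \tag{8}$$

For real $\lambda$ put $\zeta=1+2\kappa\lambda$ and $j_0=J+\frac32\kappa\rho^2$. The Lax matrices are

$$\mathcal U=\begin{pmatrix}-i\lambda&w\\-\zeta\bar w&i\lambda\end{pmatrix},\qquad \mathcal V=\begin{pmatrix}V_1&V_2\\-\zeta\bar V_2&-V_1\end{pmatrix},$$

$$\begin{aligned}V_1&=(1+4\delta\lambda)(-i\lambda^2+\tfrac i2\zeta\rho)-2i\delta\zeta j_0,\\ V_2&=(1+4\delta\lambda)(\lambda w+\tfrac i2w_x-\kappa\rho w)+2i\delta K^M+4\delta\kappa j_0w.\end{aligned}$$

Using $2\,\mathrm{Re}(\bar wK^M)=-(j_0)_x$, we find

$$(V_1)_x=\zeta(\bar wV_2-w\bar V_2),\qquad (V_2)_x+2i\lambda V_2+2V_1w=K[w].$$

Hence, if $w\in C([0,T];W^{3,1})\cap C^1([0,T];L^1)$ solves $w_t=K[w]+Y$, then

$$\mathcal U_t-\mathcal V_x+[\mathcal U,\mathcal V]=\mathcal Y:=\begin{pmatrix}0&Y\\-\zeta\bar Y&0\end{pmatrix}.$$

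We now follow the perturbation theory for scattering data [15]. Let $\psi^\pm$ be the Jost solutions of $\psi_x=\mathcal U\psi$ with $e^{-i\lambda x}\psi^\pm\to(0,1)^T$ as $x\to\pm\infty$. Put $b=\det(\psi^+,\psi^-)$ and $\omega=2\lambda^2+8\delta\lambda^3$. The vectors

$$\chi^\pm=\psi^\pm_t-\mathcal V\psi^\pm+\tfrac i2\omega\psi^\pm$$

vanish at $\pm\infty$ and satisfy $\chi^\pm_x=\mathcal U\chi^\pm+\mathcal Y\psi^\pm$. Therefore

$$\partial_x\det(\chi^+,\psi^-)=-\partial_x\det(\psi^+,\chi^-)=\Theta:=Y\psi_2^+\psi_2^-+\zeta\bar Y\psi_1^+\psi_1^-.$$

The sum of the two determinants is $b_t+i\omega b$, so $b_t+i\omega b=-\int\Theta\,dx$. If $w$ obeys (6), then $b(T)=e^{i\theta+2i\lambda\xi}b(0)$. This gives the exact condition

$$\int_0^Te^{i\omega t}\int_{\mathbb R}\Theta\,dx\,dt=0\qquad\text{whenever}\quad \omega T+\theta+2\lambda\xi\in2\pi\mathbb Z. \tag{9}$$

For the unperturbed breather the resonances lie at

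$$\lambda=-k_n/2,\qquad k_n=(2n\Omega-p_2^2)^{1/2}>0. \tag{10}$$

Denote by $M_n^\alpha[Y]$ the integral in (9) at this $\lambda$, taken with $\kappa=\alpha$, $\delta=0$, $T=T_0$ and the Jost solutions of $U_\alpha$.

**Lemma 1.** *Consider a sequence of functions $w$ as above that obey (6), with $(\kappa,\delta,T,\theta,\xi)\to(\alpha_0,0,T_0,\theta_0,0)$. Suppose that $w\to U_{\alpha_0}$ and $Y/Z\to Y_*$ in $L^1$, uniformly in $t$, for some numbers $Z>0$. Then $M_n^{\alpha_0}[Y_*]=0$ for every $n$ in (10).*

*Proof.* The root $-k_n/2$ of $\omega T+\theta+2\lambda\xi=2\pi n$ is simple, so it is a limit of real roots along the sequence. By their Volterra equations, the Jost solutions converge boundedly and locally uniformly. Divide (9) by $Z$ and pass to the limit. ∎

It remains to bring Eq. (3) to the form $w_t=K[w]+Y$. We use a gauge transformation of Kundu's type [16]:

$$w=e^{i\varphi}u,\qquad \varphi=\mu\,\partial^{-1}\rho,\qquad \mu=\beta+6\delta,\qquad \kappa=\alpha-6\delta. \tag{11}$$

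It preserves (6). The mass conservation law of Eq. (3) gives

$$\varphi_t=-\mu\big[J+\delta(\rho_{xx}-3|u_x|^2)+(\tfrac32\alpha+\beta)\rho^2\big].$$

Under the gauge, $\partial$ becomes $\partial+i\mu\rho$, and

$$(\partial+i\mu\rho)^3u=u_{xxx}+i\mu[3(\rho u_x)_x+\rho_{xx}u]-3\mu^2\rho(\rho u)_x-i\mu^3\rho^3u.$$

All terms linear in $\alpha,\beta,\delta$ cancel from $w_t-K[w]$. Introduce

$$R_1=(|u_x|^2-\tfrac12\rho^2)u,\qquad R_2=(\rho u_x)_x+\rho^2u. \tag{12}$$

The remainder is exactly

$$e^{-i\varphi}Y=-i\tau\rho_xu+i(f-\Gamma\rho^2)u+3i\delta\mu R_1+3i\delta(\mu+2\kappa)R_2+\delta R_3, \tag{13}$$

where

$$R_3=-3\mu^2\rho(\rho u)_x-6\kappa(\kappa+\mu)(\rho^2u)_x-6\kappa\mu\rho^2u_x-i\mu[\mu^2+6\kappa(\kappa+\mu)]\rho^3u.$$

## 4. Resonance integrals

In this section $\kappa=\delta=0$ and the potential is $U$. With $k=-2\lambda$, put

$$\psi=e^{-ikx/2+ik^2t/4}\begin{pmatrix}m_1\\m_2\end{pmatrix},\qquad m_1=\frac{ikG+G_x}{k^2F},\qquad m_2=\frac{k^2F-ikF_x-H}{k^2F}.$$

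The equation $\psi_x=\mathcal U\psi$ reduces to (5) and to

$$(H/F)_x=\tfrac12\rho_x+\rho F_x/F+iJ=\bar GG_x/F^2,$$

which holds because $(\ln F)_{xx}=\rho$ and $(\ln F)_{xt}=-J$. As $x\to\pm\infty$, we have $m_1\to0$ and $m_2\to(1\mp ip_1/k)(1\mp ip_2/k)\neq0$. Hence both $e^{ik^2t/4}\psi^\pm$ are constant multiples of $\psi$. Also $\psi_t=\mathcal V\psi$, since $\chi^\pm=0$ when $Y=0$. Up to a nonzero factor, $M_n^0$ therefore equals

$$M_n[Y]=\int_0^{T_0}\!\!\int_{\mathbb R}(Y\psi_2^2+\bar Y\psi_1^2)\,dx\,dt,\qquad k=k_n.$$

We first list perturbations that do not contribute. Write $u=U$ and let

$$\mathcal Lr=r_t-\tfrac i2r_{xx}-2i\rho r-iu^2\bar r$$

be the linearized NSE operator. The Lax equations imply

$$\begin{aligned}(\psi_1^2)_t&=\tfrac i2(\psi_1^2)_{xx}+2i\rho\psi_1^2-iu^2\psi_2^2,\\ (\psi_2^2)_t&=-\tfrac i2(\psi_2^2)_{xx}-2i\rho\psi_2^2+i\bar u^2\psi_1^2.\end{aligned}$$

Let $r$ be smooth, decay exponentially with its derivatives, and satisfy $r(x,t+T_0)=e^{i\theta_0}r(x,t)$. Integration by parts gives $M_n[\mathcal Lr]=0$; the boundary terms in $t$ cancel by (10).

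We use the NSE conservation laws

$$\begin{gathered}(\partial^{-1}\rho)_t=-J,\qquad(\partial^{-1}J)_t=\tfrac12\rho^2+\tfrac14\rho_{xx}-|u_x|^2,\\ \big(\partial^{-1}(|u_x|^2-\rho^2)\big)_t=2\rho J-\mathrm{Im}(\bar u_xu_{xx}).\end{gathered}$$

For the generators of Kodama's transformation [9, 10], differentiation gives

$$\begin{aligned}i\mathcal L(u_{xx})&=-2\bar uu_x^2-4|u_x|^2u,\\ i\mathcal L(\rho u)&=u^2\bar u_{xx}+\bar uu_x^2+2|u_x|^2u+2\rho^2u,\\ i\mathcal L(2iu\,\partial^{-1}J)&=\bar uu_x^2-u^2\bar u_{xx}-\rho^2u,\\ i\mathcal L(u_x\partial^{-1}\rho)&=\rho u_{xx}+|u_x|^2u.\end{aligned}$$

Hence

$$\begin{aligned}2iR_1&=\mathcal L(u_{xx}+\rho u+2iu\,\partial^{-1}J),\\ -iR_2&=\mathcal L(\tfrac12u_{xx}+\rho u+2iu\,\partial^{-1}J+u_x\partial^{-1}\rho),\end{aligned} \tag{14}$$

and $M_n[iR_1]=M_n[iR_2]=0$.

At the next order we need the monomials

$$e_1=uu_x\bar u_{xx},\quad e_2=u_x^2\bar u_x,\quad e_3=\bar uu_xu_{xx},\quad e_4=u\bar u_xu_{xx},\quad e_5=\rho^2u_x,\quad e_6=\rho u^2\bar u_x.$$

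In the same way,

$$\begin{aligned}\mathcal L(i\rho u_x)&=e_1+e_2+e_3+e_4-2e_6,\\ \mathcal L(iu^2\bar u_x+\tfrac i2u_{xxx}+3i\rho u_x)&=2e_1+e_2-4e_6,\\ \mathcal L\big(iu\,\partial^{-1}(|u_x|^2-\rho^2)\big)&=e_1+e_2-e_5-2e_6,\\ \mathcal L(2u_x\partial^{-1}J)&=e_1-e_2-e_3+e_4+e_5.\end{aligned}$$

Under $M_n$ we may therefore replace

$$e_1\to2e_6-e_5,\qquad e_2\to2e_5,\qquad e_3\to e_6-\tfrac32e_5,\qquad e_4\to\tfrac12e_5-e_6. \tag{15}$$

**Lemma 2.** *There are numbers $N_n\ne0$ and $C_m>0$ such that, as $n\to\infty$,*

$$\begin{aligned}M_n[i\rho_xU]&=N_nk_n^3\big(\tfrac25+o(1)\big),\\ M_n[\rho^2U_x]&=N_nk_n^5\big(\tfrac i{12}+o(1)\big),\\ M_n[i\rho^mU]&=N_nk_n^{2m}\big(iC_m+o(1)\big),\qquad m\ge2.\end{aligned}$$

*The exponents are all different, so these sequences are linearly independent over $\mathbb C$.*

*Proof. Singular point.* Continue all functions analytically in $t$, and denote the continuation of a complex conjugate by a star. In the strip $0\le\mathrm{Re}\,t<T_0$, $\mathrm{Im}\,t>0$, the only zero of $F$ is

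$$t(x)=\frac1\Omega\Big(\pi+i\,\mathrm{arcosh}\frac{a(x)}{2p_1p_2}\Big).$$

Let $x_0$ be the minimum point of $a$, and let $t_0=t(x_0)$. The minimum is nondegenerate, and $\mathrm{Im}\,t(x)$ grows linearly at infinity. Thus, for some $c_0>0$,

$$\mathrm{Im}\,(t(x)-t_0)\ge c_0\min\{|x-x_0|^2,|x-x_0|\}. \tag{16}$$

At $(x_0,t_0)$ we have $F=F_x=0$, $F_{xx}=2c$ and $F_t=ic'$, with $c,c'>0$. By the first identity in (5), $GG^*$ vanishes there, but its $t$-derivative does not. So exactly one of $G,G^*$ vanishes. The second identity and its conjugate give $(c+c')G=0$ and $(c-c')G^*=0$. Hence $G=0$, $G^*\ne0$, $c'=c$ and $H=2c$ at this point. The $x$-derivative of the first identity then gives $G_x=0$.

Put $B=2c/G^*(x_0,t_0)$ and introduce

$$x=x_0+\frac{\hat x}k,\qquad t=t_0+\frac{\hat t}{k^2},\qquad y=-i\hat x,\qquad s=\tfrac12(\hat x^2+i\hat t),\qquad \sigma=s+y^2.$$

Taylor's formula and (5) give $k^2F\to2cs$ and $k^2G\to2cB\sigma$. For $s\ne0$ it follows, together with the corresponding derivatives, that

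$$\begin{gathered}U\to\frac{B\sigma}s,\qquad \frac{U^*}{k^2}\to\frac1{Bs},\qquad \frac\rho{k^2}\to\frac\sigma{s^2},\\ km_1\to\frac{iB(\sigma-y)}s,\qquad m_2\to\frac{s+y-1}s.\end{gathered} \tag{17}$$

The first two limits form the rational solution mentioned in the Introduction. It is independent of $p_j,x_j$ apart from the factor $B$. From (17),

$$\begin{gathered}Um_2^2-U^*m_1^2\to BW_0,\qquad k^{-1}(U_xm_2^2+U_x^*m_1^2)\to-iBW_1,\\ k^{-3}\rho_x\to-i\Big(\frac{3y}{s^2}+\frac{2y^3}{s^3}\Big),\end{gathered}$$

where

$$\begin{aligned}W_0&=1+\frac{y^2+2y-1}s+\frac{2y^3+y^2-4y+1}{s^2}+\frac{2y^2(y-1)^2}{s^3},\\ W_1&=\frac{2y}s+\frac{y(y^2+4y-5)}{s^2}+\frac{2y(y-1)^2(y+1)}{s^3}.\end{aligned}$$

*Passage to the limit.* Each integrand is $e^{-ikx+in\Omega t}$ times a polynomial in $e^{\pm i\Omega t}$, $e^{\pm p_jx}$, $1/k$ and $1/F$, whose degree does not depend on $n$. For large $n$ we push the $t$-contour to $+i\infty$. What remains is the integral over the circle $|t-t(x)|=k^{-2}$. On this circle $k^2|F|$ is bounded below, uniformly in $x$.

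For $|x-x_0|\ge1$ the integrand is $O\big(k^Le^{L|x|}e^{-k^2\mathrm{Im}\,t(x)/2}\big)$, with $L$ fixed. By (16), this region is exponentially small compared with $|e^{ik^2t_0/2}|$.

For $|x-x_0|\le1$, the quantities $\hat t$, $k^2F$, $k^2G$, $kF_x$ and $kG_x$ are $O(1+\hat x^2)$ on the circle, and all derivatives of $F,G,G^*$ are bounded. After division by its power of $k$ and by $e^{ik^2t_0/2}$, the integrand is bounded by a polynomial in $|\hat x|$ times $e^{-c_0\hat x^2/2}$. Dominated convergence applies.

Note that $e^{-i\hat x+i\hat t/2}=e^{s+y+y^2/2}$ and $d\hat t=-2i\,ds$. Define

$$\langle h\rangle=\sqrt{\frac e{2\pi}}\int_{\mathbb R}\operatorname*{Res}_{s=0}\big(e^{s+y+y^2/2}h\big)\,d\hat x,\qquad N_n=4\pi\sqrt{\frac{2\pi}e}\,\frac B{k^3}\,e^{-ikx_0+ik^2t_0/2}.$$

The three limiting constants are then

$$\big\langle(3ys^{-2}+2y^3s^{-3})W_0\big\rangle,\qquad -i\langle\sigma^2s^{-4}W_1\rangle,\qquad iC_m:=i\langle\sigma^ms^{-2m}W_0\rangle.$$

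*The first two constants.* We have $\langle y^js^{-l}\rangle=\ell_j/(l-1)!$, where $\sum\ell_jz^j/j!=e^{-z-z^2/2}$. Thus

$$\ell_0,\dots,\ell_8=1,\,-1,\,0,\,2,\,-2,\,-6,\,16,\,20,\,-132.$$

These values give

$$\begin{gathered}\langle ys^{-2}W_0\rangle=0,\qquad\langle y^3s^{-3}W_0\rangle=\tfrac15,\\ \langle s^{-2}W_1\rangle=-\tfrac14,\qquad\langle y^2s^{-3}W_1\rangle=\tfrac1{10},\qquad\langle y^4s^{-4}W_1\rangle=-\tfrac1{30}.\end{gathered}$$

The first constant is $\frac25$. The second is $-i(-\frac14+\frac15-\frac1{30})=\frac i{12}$.

*Positivity of $C_m$.* Let $[z^q]$ denote a Taylor coefficient. For $l>q$, the binomial theorem gives

$$\operatorname*{Res}_{s=0}e^s\sigma^qs^{-l}=\frac{q!}{(l-1)!}[z^q](1-z)^{q-l}e^{y^2z/(1-z)}.$$

Gaussian integration over $\hat x$ then yields

$$\langle\sigma^qs^{-l}\rangle=\frac{q!}{(l-1)!}[z^q](1-z)^{q-l+m}g(z),\qquad g=\frac{e^{z/(1+z)}}{(1-z)^{m-1/2}(1+z)^{1/2}}.$$

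An extra factor $y$ on the left multiplies $g$ by $-(1-z)/(1+z)$. Apply these rules to

$$s^3W_0=\sigma(s^2-3s+2)+2\sigma^2-s+2y\sigma(s-2).$$

With $g=\sum g_qz^q$, the result is

$$\frac{(2m+2)!}{(m+1)!}C_m=2(m+2)g_{m+2}+[z^{m+1}]\,g\Big((2m+1)(2m+2)-\frac{4m-2}{1-z}-\frac{4m+2}{1+z}\Big). \tag{18}$$

Logarithmic differentiation of $g$ gives

$$qg_q=\sum_{j=1}^qc_jg_{q-j},\qquad c_j=\begin{cases}m+j-1,&j\text{ odd},\\ m-j,&j\text{ even}.\end{cases}$$

Since $c_1=m$ and $c_j\ge0$ for $j\le m$, we have $1=g_0\le g_1\le\dots\le g_m$.

Use the recurrence to eliminate first $g_{m+2}$ and then $g_{m+1}$. Put $\varkappa=(4m^2+2)/(m+1)>2$. The right side of (18) becomes $\sum_{j=1}^{m+1}d_jg_{m+1-j}$, where

$$d_j=\begin{cases}\varkappa c_j+2(m+1-j),&j\text{ odd},\\ \varkappa c_j-2(3m-j),&j\text{ even}.\end{cases}$$

For odd $j$ we have $d_j>0$. For even $j$ we have $d_{j-1}+d_j=2(m-1)(\varkappa-2)>0$. Pairing each even term with its predecessor and using the monotonicity of $g_q$, we obtain $C_m>0$. ∎

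For example, $C_2=1/3$ and $C_3=53/240$. Formula (18) also gives $C_1=0$, as it should, because a cubic correction only rescales the breather.

## 5. Breather rigidity

*Proof of Theorem 2.* Suppose the theorem fails. Then there are coefficients tending to zero and breathers tending to $U$ for which the left side $Z$ of (7) exceeds the right side. In particular $Z>0$.

The ratios $\delta\mu/Z$ and $\delta(\mu+2\kappa)/Z$ are bounded, and $\delta R_3=o(Z)$ in $L^1$. By (13), along a subsequence,

$$\frac YZ\to-i\tau^*\rho_xU+i\sum_{m=2}^d\gamma_m^*\rho^mU+ia_1R_1+ia_2R_2.$$

The coefficients are real, and $|\tau^*|+\sum|\gamma_m^*|=1$. Lemma 1 and (14) give

$$-\tau^*M_n[i\rho_xU]+\sum_m\gamma_m^*M_n[i\rho^mU]=0$$

for all large $n$. This contradicts Lemma 2. ∎

*Proof of Theorem 1.* If $\delta=\tau=0$, the breather is $U_\alpha$, which depends continuously on $\alpha$. For the converse, suppose that there are coefficients $(\alpha,\delta,\tau)\to(\alpha_0,0,0)$ with $(\delta,\tau)\neq(0,0)$ and breathers tending to $U_{\alpha_0}$. Now $\beta=0$, $f=0$, $\mu=6\delta$ and $\Gamma=3\delta(\alpha-3\delta)$.

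*Case $\alpha_0\ne0$.* Evaluate the following two expressions on $u=U_\alpha$:

$$Y_\alpha^{(1)}=-i\rho_xu,\qquad Y_\alpha^{(2)}=6iR_2-3i\rho^2u-6\alpha(\rho^2u)_x.$$

By (13),

$$Y=\tau Y^{(1)}_{\alpha_0}+\delta\alpha_0Y^{(2)}_{\alpha_0}+o(|\tau|+|\delta|).$$

Take $Z=|\tau|+|\delta|$ and pass to a subsequence. Lemma 1 shows that the two sequences $M_n^{\alpha_0}[Y_{\alpha_0}^{(j)}]$, $j=1,2$, are linearly dependent.

At $\alpha=0$ these sequences are independent, by (14) and Lemma 2. Hence some $2\times2$ minor $\Delta(\alpha)$ formed from them satisfies $\Delta(0)\ne0$. This minor is real-analytic on $\mathbb R$, because $U_\alpha$ and the Volterra series for its Jost solutions are. Let $\mathcal D$ be its zero set. For $\alpha_0\notin\mathcal D$ we have a contradiction.

*Case $\alpha_0=0$.* Theorem 2 excludes $\delta=0$. With $\eta=1$ it also gives $3|\alpha-3\delta|\le|\alpha|+|\delta|$, so $\nu:=\alpha-3\delta=O(\delta)$. The obstacle $\Gamma=3\delta\nu$ vanishes on the line $\alpha=3\delta$, and we have to go one order further. Put

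$$Z=|\tau|+|\delta\nu|+|\delta|^3.$$

All remainders below are measured in $L^1$, uniformly in $t$.

We express (13) in terms of $w$. Here $\mu+2\kappa=2\nu$, and

$$\begin{gathered}|u_x|^2=|w_x|^2-12\delta\rho J+O(\delta^2),\qquad 2i\rho Jw=e_5-e_6,\\ R_3=54\delta^2e_5+O(|\delta\nu|+|\delta|^3).\end{gathered}$$

With $J$, $R_j$ and $e_j$ evaluated on $w$, we obtain

$$Y=-i\tau\rho_xw+\delta\nu(6iR_2-3i\rho^2w)+18i\delta^2R_1+\delta^3(108e_6-54e_5)+o(Z). \tag{19}$$

The term with $R_1$ need not be $O(Z)$. Guided by (14), we remove it by setting

$$\tilde w=w-9\delta^2Q,\qquad Q=w_{xx}+\rho w+2iw\,\partial^{-1}(J-3\delta\rho^2).$$

The function $\tilde w$ obeys (6), has the regularity required in Lemma 1, and tends to $U$. Let $[Q,K]=Q'K-K'Q$, where primes denote real Fréchet derivatives. Since $\|Y\|_{W^{2,1}}=O(|\tau|+\delta^2)$,

$$\tilde Y:=\tilde w_t-K[\tilde w]=Y-9\delta^2[Q,K]+o(Z). \tag{20}$$

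From (8),

$$K=\tfrac i2w_{xx}+i\rho w+\delta(3w^2\bar w_x-w_{xxx})+O(|\nu|+\delta^2).$$

The part of $[Q,K]$ of order zero is $2iR_1$. Indeed, (14) is an identity obtained by replacing time derivatives with the NSE flow, so it applies to any $w$.

At order $\delta$, the terms $w_{xx}$ and $\rho w$ of $Q$ contribute, respectively,

$$12e_1+6e_2\qquad\text{and}\qquad6(e_1+e_2+e_3+e_4-e_6).$$

For the last term of $Q$, the order-$\delta$ part of the derivative of $\partial^{-1}(J-3\delta\rho^2)$ along $K$ is $3\,\mathrm{Im}(\bar w_xw_{xx})+3\rho J-J_{xx}$. The contribution of this term is therefore

$$6\big[iw\,\mathrm{Im}(\bar w_xw_{xx})+2i\rho Jw+i(Jw_x)_x-\rho(\rho w)_x\big]=6(e_3-e_1-e_5-2e_6).$$

Adding the three contributions,

$$[Q,K]=2iR_1+6\delta(2e_1+2e_2+2e_3+e_4-e_5-3e_6)+O(|\nu|+\delta^2).$$

Together with (19) and (20), this gives

$$\tilde Y=-i\tau\rho_xw+\delta\nu(6iR_2-3i\rho^2w)+54\delta^3(5e_6-2e_1-2e_2-2e_3-e_4)+o(Z).$$

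By (15), the last bracket has the same resonance integrals as $\frac12e_5$. Along a subsequence, $(\tau,\delta\nu,\delta^3)/Z\to(\tau^*,\nu^*,\delta^*)\ne0$. Lemma 1, applied to $\tilde w$, yields

$$-\tau^*M_n[i\rho_xU]-3\nu^*M_n[i\rho^2U]+27\delta^*M_n[\rho^2U_x]=0$$

for all large $n$. This again contradicts Lemma 2. ∎

The coefficient 27 can be checked independently. A shift of the carrier wave number by $q$ replaces $\alpha$ and $\delta$ by $\alpha/(1-\alpha q)$ and $\delta/(1-6\delta q)$. On the line $\alpha=3\delta$ it produces $\Gamma=-27\delta^3q$ at leading order. This is exactly the quintic term that the same shift generates from $27\delta^3\rho^2u_x$.

## Conclusion

Near the known breathers, and outside a discrete set of values of $\alpha$, the existence of a breather distinguishes MNSE among the equations (2). Third-order dispersion and Raman scattering cannot compensate each other, nor can they be compensated by retuning the nonlinearity dispersion. In the family (3) with $\delta=0$, the breather survives precisely in the equations gauge equivalent to MNSE.

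These results are local and concern exactly periodic two-soliton states with integrable tails. They do not exclude long-lived states that radiate weakly. We have not shown that $\mathcal D$ is empty. For the full family (3) with $\delta\ne0$, inequality (7) is only a necessary condition.
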